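\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\M}{\mathcal M}
\newcommand{\Pa}{\mathcal P}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\Sym}{\mathcal S}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\sm}{\setminus}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of the classification of congruences\\
on infinite partition and partial Brauer monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
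\maketitle

\begin{abstract}
East and Ru\v{s}kuc classified the congruences on the partition monoid $\Pa_X$ and the
partial Brauer monoid $\PB_X$ for every infinite set $X$. We give a short, self-contained
proof of their theorem that treats the two monoids together. A congruence is extended to
diagrams with rows of different sizes, and is then shifted by adjoining identity strings.
After an infinite shift, the lower row of a diagram can be bent into the upper row. All the
cardinal bounds on differences between related partitions then come from one lemma about
diagrams with a single row.

\emph{Keywords}: Partition monoids; Partial Brauer monoids; Diagram categories; Congruences.

MSC: 20M20, 08A30, 20M50.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

Set partitions are multiplied by stacking in Brauer's work on invariant theory \cite{Brauer},
and in that of Jones and Martin on the Potts model \cite{Jones,Martin}. The resulting diagram
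monoids have much in common with monoids of transformations, and questions about the latter
have guided their study. One such question is to list all congruences. Mal'cev answered it
for full transformation monoids \cite{Malcev} (see also \cite[Section~10.8]{CP}), and Liber
for symmetric inverse monoids \cite{Liber}; Scheiblich later gave another proof of Liber's
theorem \cite{Scheiblich}.

For finite diagram monoids the question was settled by East, Mitchell, Ru\v{s}kuc and Torpey
\cite{EMRT}, and for diagram categories over finite sets by East and Ru\v{s}kuc \cite{ERcat}.
The subject of this article is the theorem of East and Ru\v{s}kuc \cite[Theorem~3.1]{ER} that
lists the congruences on $\Pa_X$ and $\PB_X$ for infinite $X$. Their proof, the only one we
know of, takes more than seventy lemmas and propositions \cite[Sections~4--6]{ER}. It draws
on the general theory of \cite{EMRT}, and four of its central lemmas are proved separately
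for the two monoids.

We prove the whole theorem from the definitions. Three observations account for most of the
saving.
\begin{itemize}
\item A congruence on the monoid extends to a congruence $\sim$ on a category of diagrams. On
diagrams with a single row, $\sim$ is given by one cardinal bound on the number of differing
blocks. A maximal matching argument proves this for both monoids (Lemma~\ref{lem:row}).
\item For a cardinal $\ka$, write $\al\sim_\ka\be$ if $\al$ and $\be$ become related when
$\ka$ identity strings are placed beside them. This is again a congruence, so whatever has
been proved about $\sim$ in low ranks also applies to $\sim_\ka$.
\item When $\ka$ is infinite, the extra strings can be used to bend a diagram into a single
row. Hence the behaviour of $\sim$ in rank $\ka$ can be read off from that of $\sim_\ka$ in
rank $0$ (Lemmas~\ref{lem:bend} and~\ref{lem:infinite}).
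\end{itemize}
The two monoids need to be distinguished only twice, both times in the proof of
Lemma~\ref{lem:row}.

Several ideas are borrowed. From \cite{ER} we keep the division into two stages and the
description of a congruence by an order-reversing function on cardinals, which goes back to
Mal'cev's theorem. We also follow \cite{ER} in the estimates of Lemmas~\ref{lem:d}
and~\ref{lem:basic}, the use of meets and joins of partitions in Lemma~\ref{lem:row}, and the
test diagrams in Lemma~\ref{lem:finite}. Versions of Lemmas~\ref{lem:common}
and~\ref{lem:identity} appear in \cite[Subsection~6.1]{ER}. Bending is the usual duality of
diagram categories; see for instance \cite[Section~2]{BS}. In the linear setting it shows
that a tensor ideal of a rigid category is determined by its morphisms out of the unit object
\cite[Section~6]{AK}, \cite[Section~3]{Coulembier}. Our congruences need not respect the
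tensor product, and the purpose of passing to $\sim_\ka$ is to make that argument available.

Section~\ref{sect:prelim} sets up notation and Section~\ref{sect:statement} states the
theorem. The proof is in Sections~\ref{sect:stage1}--\ref{sect:tech}.

\section{Preliminaries}\label{sect:prelim}

\subsection{General notation and conventions}

An infinite set $X$ is fixed throughout, and the axiom of choice is assumed. Every maximal
family that we choose exists by Zorn's Lemma. Intervals such as $[\xi,\ze]$ consist of
cardinals, and $\xi^+$ is the successor of $\xi$. A cardinal also stands for a fixed set of
that size, which is $\{1,\dots,n\}$ for a finite cardinal $n$. Maps act on the right, $\Sym_n$
is the symmetric group, and $\sqcup$ denotes disjoint union. Put
\[
\Lambda=\{1\}\cup[\aleph_0,|X|^+].
\]
If $\ze\in\Lambda$, then the cardinals below $\ze$ are closed under addition and
multiplication. We use this without comment.

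\subsection{Partition and partial Brauer categories}

Let $A$ and $B$ be sets of size at most $|X|$, possibly empty, and let $B'=\{b':b\in B\}$ be
a copy of $B$ disjoint from $A$. Write $\Pa(A,B)$ for the set of all partitions of
$A\cup B'$, and $\PB(A,B)$ for the subset of those with no block of more than two points. A
partition is regarded as its set of blocks. From now on $\M$ is one of $\Pa$ and $\PB$, and a
\emph{diagram} $\al\colon A\to B$ is an element of $\M(A,B)$. Its \emph{upper} and
\emph{lower rows} are $A$ and $B'$. Two diagrams with the same rows are \emph{parallel}. A
block meeting both rows is a \emph{transversal}, and $\rank(\al)$ is the number of
transversals.

To multiply $\al\colon A\to B$ by $\be\colon B\to C$, identify the lower row of $\al$ with
the upper row of $\be$, merge overlapping blocks into connected components, and erase the
middle row. This gives a diagram $\al\be\colon A\to C$. (For $\PB$, each component is a path
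or a cycle, and a point of an outer row can only be an end of a path.) The product is
associative, since either bracketing of three diagrams records the components of the
threefold stack. The identity $1_A\colon A\to A$ has blocks $\{a,a'\}$, called
\emph{strings}. Thus $\M$ is a category, and $\M_X=\M(X,X)$ is the \emph{partition monoid}
$\Pa_X$ or the \emph{partial Brauer monoid} $\PB_X$.

We write $0$ for any diagram whose blocks are all singletons, and $0_A$ when it is a diagram
$A\to A$. Interchanging the rows of $\al$ gives $\al^*$, and $(\al\be)^*=\be^*\al^*$; the
word \emph{dual} refers to this symmetry. Placing diagrams side by side gives the sum
$\al\oplus\be$, which satisfies
\begin{equation}\label{eq:interchange}
(\al_1\oplus\be_1)(\al_2\oplus\be_2)=\al_1\al_2\oplus\be_1\be_2
\end{equation}
whenever the products on the right are defined.

An injection $f\colon I\to A$ is identified with the diagram whose non-singleton blocks are
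$\{i,(if)'\}$ for $i\in I$. If $g\colon J\to B$ is another injection and $\al\colon A\to B$,
then $f\al g^*\colon I\to J$ is obtained by keeping only the points of $\al$ selected by $f$
and $g$, and renaming them. We call it a \emph{restriction} of $\al$. In particular we have
the restrictions $\ol\al\colon A\to\emptyset$ and $\ul\al\colon\emptyset\to B$ to the two
rows. By associativity,
\[
\ol{\theta\al}=\theta\,\ol\al\qquad\text{and}\qquad\ul{\al\theta}=\ul\al\,\theta.
\]

Suppose $\al\colon A\to B$ has transversals $A_i\cup B_i'$ ($i\in\ka$). Let
$\ell\colon A\to\ka$ consist of the blocks $A_i\cup\{i'\}$ and the upper non-transversals of
$\al$. Let $r\colon\ka\to B$ consist of the blocks $\{i\}\cup B_i'$ and the lower
non-transversals of $\al$. Then
\begin{equation}\label{eq:factor}
\ell\,1_\ka\,r=\al\qquad\text{and}\qquad\ell\,0_\ka\,r=\ol\al\,\ul\al.
\end{equation}
The next fact is well known; cf.~\cite{FL}.

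\begin{lemma}\label{lem:rank}
For any diagrams $\al$ and $\ga$, we have $\rank(\al)\leq\rank(\ga)$ if and only if
$\al=\theta_1\ga\theta_2$ for some diagrams $\theta_1,\theta_2$.
\end{lemma}

\begin{proof}
If $\ka=\rank(\al)\leq\rank(\ga)$, choose one upper and one lower point in each of $\ka$
transversals of $\ga$. This exhibits $1_\ka$ as a restriction of $\ga$, and \eqref{eq:factor}
applies. Conversely, each component joining the outer rows of the stack
$\theta_1\ga\theta_2$ contains a transversal of $\ga$.
\end{proof}

For partitions $\al,\be$ of the same set, let
\[
d(\al,\be)=|\al\sm\be|+|\be\sm\al|
\]
be the number of blocks belonging to just one of them. As the size of a symmetric difference,
this \emph{distance} satisfies the triangle inequality.

\begin{lemma}\label{lem:d}
Multiplying two parallel diagrams by a third, on either side, does not increase their
distance. In particular, $d(\ol\al,\ol\be)$ and $d(\ul\al,\ul\be)$ are at most $d(\al,\be)$.
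\end{lemma}

\begin{proof}
A component of the stack $\theta\al$ that uses no block of $\al\sm\be$ is also a component of
the stack $\theta\be$. Hence $|\theta\al\sm\theta\be|\leq|\al\sm\be|$. Exchange $\al$ and
$\be$, and add. Right multiplication is dual.
\end{proof}

\subsection{Congruences}

A \emph{congruence} on $\M$ is an equivalence relation $\sim$ on each set $\M(A,B)$ such that
$\al\sim\be$ implies $\theta_1\al\theta_2\sim\theta_1\be\theta_2$ whenever the products are
defined. In particular, related diagrams remain related when restricted to the same points.
Congruences on $\M_X$ are defined in the same way, with all diagrams taken from $\M_X$.

\begin{lemma}\label{lem:extend}
Every congruence $\si$ on $\M_X$ extends to a congruence on $\M$.
\end{lemma}

\begin{proof}
For $\al,\be\colon A\to B$, let $\al\sim\be$ mean that
$(\theta_1\al\theta_2,\theta_1\be\theta_2)\in\si$ for all $\theta_1\colon X\to A$ and
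$\theta_2\colon B\to X$. This is a congruence. On $\M_X$ it contains $\si$, and the choice
$\theta_1=\theta_2=1_X$ gives equality.
\end{proof}

\section{The classification theorem}\label{sect:statement}

\subsection{Statement of the theorem}

The \emph{rank of a pair} $(\al,\be)$ will mean the larger of $\rank(\al)$ and $\rank(\be)$.
Following \cite{ER}, for non-zero cardinals $\eta$ and $\ze$ define these relations on $\M_X$:
\begin{align*}
R_\eta&=\{(\al,\be):\al=\be\text{ or }\rank(\al),\rank(\be)<\eta\},&
\lam_\ze&=\{(\al,\be):d(\ol\al,\ol\be)<\ze\},\\
\mu_\ze&=\{(\al,\be):d(\al,\be)<\ze\},&
\rho_\ze&=\{(\al,\be):d(\ul\al,\ul\be)<\ze\}.
\end{align*}
A superscript $\eta$ denotes intersection with $R_\eta$; for example,
$\lam_\ze^\eta=\lam_\ze\cap R_\eta$.

Let $1\leq n<\aleph_0$ and $N\unlhd\Sym_n$. The relation $\nu_N$ consists of the pairs
$(\al,\be)$ from $\M_X$ that have the same non-transversals, and whose transversals are
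respectively
\[
A_i\cup B_i'\quad(i=1,\dots,n)\qquad\text{and}\qquad A_i\cup B_{i\pi}'\quad(i=1,\dots,n)
\]
for some $\pi\in N$. (This is the definition in \cite{ER}, with Green's $\mathscr H$ relation
written out.) Renumbering the transversals conjugates $\pi$, so $\nu_N$ is an equivalence on
the elements of rank $n$. Since $n$ is finite, a diagram $X\to n$ or $n\to X$ of rank $n$ has
each point of $n$ in its own transversal, and so
\begin{equation}\label{eq:nu}
\nu_N=\{(\ell r,\ell\pi r):\pi\in N,\ \ell\in\M(X,n),\ r\in\M(n,X),\
\rank(\ell)=\rank(r)=n\}.
\end{equation}
Put $\lam_\ze^N=\lam_\ze^n\cup\nu_N$ and $\rho_\ze^N=\rho_\ze^n\cup\nu_N$.

\begin{thm}[East and Ru\v{s}kuc]\label{thm:main}
Let $X$ be infinite, and let $\M_X$ be $\Pa_X$ or $\PB_X$. A relation on $\M_X$ is a
congruence if and only if it is $\M_X\times\M_X$ or has one of the following forms.
\begin{enumerate}[label=\textup{(CT\arabic*)},leftmargin=14mm]
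\item $\lam_{\ze_1}^N\cap\rho_{\ze_2}^N$, where $1\leq n<\aleph_0$, $N\unlhd\Sym_n$ and
$\ze_1,\ze_2\in\{1\}\cup[\aleph_0,|X|^+]$, with $\ze_1,\ze_2\neq1$ if $n\geq3$.
\item $(\lam_{\ze_1}^\eta\cap\rho_{\ze_2}^\eta)\cup\mu_{\xi_1}^{\eta_1}\cup\dots\cup
\mu_{\xi_k}^{\eta_k}$, where $1\leq k<\aleph_0$, $\eta\in[\aleph_0,|X|]$,
$\ze_1,\ze_2\in[\eta,|X|^+]$, each $\xi_i$ is $1$ or infinite, and
\[
\xi_k<\dots<\xi_1\leq\eta<\eta_1<\dots<\eta_k=|X|^+.
\]
\end{enumerate}
\end{thm}

\subsection{Strategy of proof}\label{subsect:strategy}

We work with the listed relations one rank at a time. In type (CT1) put $\eta=n$. In both
types, the conditions on $\ze_1$ and $\ze_2$ then read
\begin{equation}\label{eq:range}
\ze_1,\ze_2\in\Lambda,\qquad\text{and}\qquad\ze_1,\ze_2\geq\eta\ \text{ if }\ \eta\geq3.
\end{equation}
In type (CT2) put $\eta_0=\eta$, and let $\Psi(\ka)=\xi_i$ for $\eta_{i-1}\leq\ka<\eta_i$.
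This defines an order-reversing map
\begin{equation}\label{eq:Psi}
\Psi\colon[\eta,|X|]\to\{1\}\cup[\aleph_0,\eta].
\end{equation}
Every order-reversing map between these two sets arises in this way. Indeed, there is no
infinite descending sequence of cardinals, so the map takes finitely many values
$\xi_1>\dots>\xi_k$, and we let $\eta_{i-1}$ be the least cardinal sent to $\xi_i$.

\begin{lemma}\label{lem:form}
A pair $(\al,\be)$ of rank $\ka$ belongs to a relation of type \textup{(CT1)} or
\textup{(CT2)} if and only if it satisfies the applicable condition below:
\begin{enumerate}[label=\textup{(\roman*)}]
\item in either type, for $\ka<\eta$: $(\al,\be)\in\lam_{\ze_1}\cap\rho_{\ze_2}$;
\item in type \textup{(CT1)}: $(\al,\be)\in\nu_N$ for $\ka=\eta$, and $\al=\be$ for
$\ka>\eta$;
\item in type \textup{(CT2)}, for $\ka\geq\eta$: $d(\al,\be)<\Psi(\ka)$.
\end{enumerate}
\end{lemma}

\begin{proof}
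The relation in (CT1) equals $(\lam_{\ze_1}^n\cap\rho_{\ze_2}^n)\cup\nu_N$, which deals with
that type. In type (CT2), Lemma~\ref{lem:d} and $\xi_i\leq\eta\leq\ze_1,\ze_2$ give
$\mu_{\xi_i}\subseteq\lam_{\ze_1}\cap\rho_{\ze_2}$, and (i) follows. If $\al\neq\be$ and
$\eta_{i-1}\leq\ka<\eta_i$, then only the terms $\mu_{\xi_j}^{\eta_j}$ with $j\geq i$ can
contain $(\al,\be)$. The largest of the corresponding $\xi_j$ is $\xi_i=\Psi(\ka)$, which
gives~(iii).
\end{proof}

The first stage of the proof checks that these relations are congruences. The second attaches
parameters to an arbitrary congruence and verifies (i)--(iii).

\section{First stage of the proof: the listed relations are congruences}\label{sect:stage1}

By Lemma~\ref{lem:rank}, each $R_\eta$ is a congruence on $\M_X$. For $\ze\in\Lambda$, the
triangle inequality shows that $\lam_\ze$, $\rho_\ze$ and $\mu_\ze$ are equivalences, and
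$\mu_\ze$ is a congruence by Lemma~\ref{lem:d}.

\begin{lemma}\label{lem:basic}
If \eqref{eq:range} holds, then $\lam_{\ze_1}^\eta$ and $\rho_{\ze_2}^\eta$ are congruences
on $\M_X$.
\end{lemma}

\begin{proof}
By duality we need only consider $\lam_{\ze_1}^\eta$. Left multiplication preserves
$\lam_{\ze_1}$, by Lemma~\ref{lem:d} and $\ol{\theta\al}=\theta\ol\al$. For right
multiplication, it is enough to show that $(\al\theta,\al)\in\lam_{\ze_1}$ whenever
$\rank(\al)<\eta$. Now $\ol{\al\theta}$ is obtained from $\ol\al$ by merging some upper parts
of transversals of $\al$. If $\eta\leq2$, there is nothing to merge. Otherwise
$d(\ol{\al\theta},\ol\al)\leq2\rank(\al)<\ze_1$.
\end{proof}

\begin{prop}\label{prop:stage1}
Every relation of type \textup{(CT1)} or \textup{(CT2)} is a congruence.
\end{prop}

\begin{proof}
In Lemma~\ref{lem:form}(iii) we have $d(\al,\be)<\ka$ with $\ka$ infinite, which forces both
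$\al$ and $\be$ to have rank $\ka$. So in either type the relation is a disjoint union of
equivalences: one on the elements of rank below $\eta$, and one on the elements of each
remaining rank. It is therefore an equivalence.

A relation of type (CT2) is a union of congruences, so it is preserved by multiplication. In
type (CT1), by Lemma~\ref{lem:basic} and duality, it remains to multiply a pair
$(\al,\be)=(\ell r,\ell\pi r)$ from \eqref{eq:nu} on the right by $\theta\in\M_X$. Put
$s=r\theta$, so that $(\al\theta,\be\theta)=(\ell s,\ell\pi s)$. If $\rank(s)=n$, this pair
is in $\nu_N$. Otherwise it has rank below $n$, and
\[
\ul{\al\theta}=\ul\al\,\theta=\ul\be\,\theta=\ul{\be\theta},\qquad
d(\ol{\al\theta},\ol{\be\theta})=d(\ell\ol s,\ell\pi\ol s)\leq d(\ol s,\pi\ol s).
\]
The last distance is finite. It is zero if $n\leq2$, because a partition of at most two
points is fixed by all permutations of them. Hence
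$(\al\theta,\be\theta)\in\lam_{\ze_1}^n\cap\rho_{\ze_2}^n$.
\end{proof}

\section{Second stage of the proof: every congruence is listed}\label{sect:stage2}

In this section and the next, $\sim$ is an arbitrary congruence on the category $\M$. Two
lemmas, \ref{lem:match} and~\ref{lem:common}, are stated where they are needed and proved in
Section~\ref{sect:tech}.

\subsection{The parameters \texorpdfstring{$\ze_1$ and $\ze_2$}{zeta1 and zeta2}}

For a set $I$, let $c_I\colon I\sqcup I\to\emptyset$ be the diagram that pairs the two copies
of each $i\in I$. Define $\ze_1=\ze_1(\sim)$ to be the least cardinal $\xi\leq|X|$ with
$c_\xi\not\sim0$, or $|X|^+$ if there is none. Since $c_\emptyset=0$, we have $\ze_1\geq1$.
Define $\ze_2$ dually, using $c_\xi^*$.

The next lemma concerns partitions only. It will let us extract the pair $(c_\xi,0)$ from any
two one-row diagrams that are far enough apart.

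\begin{lemma}\label{lem:match}
Let $p$ and $q$ be partitions of a set, and let $\xi\leq d(p,q)$ be $1$ or infinite. After
exchanging $p$ and $q$ if necessary, there are $\xi$ disjoint two-element sets, each
contained in a block of $p$, whose union meets every block of $q$ at most once.
\end{lemma}

\begin{lemma}\label{lem:row}
We have $\ze_1\in\Lambda$, and for all diagrams $p,q\colon A\to\emptyset$,
\[
p\sim q\iff d(p,q)<\ze_1.
\]
The dual statement holds for $\ze_2$.
\end{lemma}

\begin{proof}
Suppose a diagram $p$ is obtained from a diagram $t\colon A\to\emptyset$ by \emph{adding
edges} $\{u_i,v_i\}$ ($i\in I$), that is, by merging the blocks of $u_i$ and $v_i$ for each
$i$. We claim that $p\sim t$ if $|I|<\ze_1$. We may assume that the edges are distinct and
that none lies inside a block of $t$. Form $\theta\colon A\to I\sqcup I$ from $t$ by putting
the two lower points labelled $i$ into the blocks of $u_i$ and $v_i$, respectively. (If
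$\M=\PB$, the edges are blocks of $p$ and their ends are singletons of $t$, so $\theta$
belongs to $\PB$.) Then $p=\theta c_I\sim\theta0=t$, as claimed.

If $\ze_1>1$, adding edges one at a time gives $c_m\sim0$ for every finite $m$. Thus
$\ze_1\in\Lambda$.

Suppose $d(p,q)<\ze_1$, and let $t$ consist of the non-empty intersections of a block of $p$
with a block of $q$. Apart from the blocks common to $p$ and $q$, it has at most
$d(p,q)^2<\ze_1$ blocks. At most one edge for each of these is needed to rebuild $p$ from
$t$, and likewise for $q$. So $p\sim t\sim q$.

Finally, suppose $p\sim q$ and $d(p,q)\geq\ze_1$, and write $c=c_{\ze_1}$. Restricting to the
points supplied by Lemma~\ref{lem:match} gives $s\sim0$, where every block of $c$ lies in a
block of $s$. If $\M=\PB$, then $s=c$. If $\M=\Pa$, let $\theta$ have the blocks $E\cup E'$
for $E\in c$; then $c=\theta0\sim\theta s=s$. In both cases $c\sim0$, contrary to the
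definition of $\ze_1$.
\end{proof}

\subsection{The parameter \texorpdfstring{$\eta$}{eta}}

Define $\eta=\eta(\sim)$ to be the least cardinal $\xi\leq|X|$ with $1_\xi\not\sim0_\xi$, or
$|X|^+$ if there is none. Then $\eta\geq1$, and by restriction
\begin{equation}\label{eq:eta}
1_I\sim0_I\iff|I|<\eta.
\end{equation}

\begin{lemma}\label{lem:low}
The parameters $\eta,\ze_1,\ze_2$ satisfy \eqref{eq:range}. For parallel diagrams $\al,\be$
of ranks below $\eta$,
\[
\al\sim\be\iff d(\ol\al,\ol\be)<\ze_1\ \text{ and }\ d(\ul\al,\ul\be)<\ze_2.
\]
\end{lemma}

\begin{proof}
If $2\xi<\eta$, then $c_\xi=1_{\xi\sqcup\xi}\,c_\xi\sim0_{\xi\sqcup\xi}\,c_\xi=0$. Hence
$\ze_1\geq\eta$ if $\eta$ is infinite. If $3\leq\eta<\aleph_0$, then $\ze_1\neq1$, so $\ze_1$
is infinite. With the dual statements, this proves \eqref{eq:range}.

By \eqref{eq:factor} and \eqref{eq:eta}, we have $\al\sim\ol\al\,\ul\al$ and
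$\be\sim\ol\be\,\ul\be$. So $\ol\al\sim\ol\be$ and $\ul\al\sim\ul\be$ together imply
$\al\sim\be$. The converse holds by restriction. Now apply Lemma~\ref{lem:row}.
\end{proof}

\subsection{Pairs of finite rank}

\begin{lemma}\label{lem:drop}
Let $n\geq\eta$ be finite. If $\al\sim\be$ and $\rank(\al)\geq n$, then $\rank(\be)\geq n$.
\end{lemma}

\begin{proof}
If not, restriction gives $1_n\sim\ga$ with $\rank(\ga)<n$. Let $e_i$ be the idempotent
obtained from $1_n$ by splitting its $i$th string into two singletons. It has rank $n-1$, so
it is a factor of $\ga$ in $\M(n,n)$, by Lemma~\ref{lem:rank}. In the finite monoid
$\M(n,n)/{\sim}$, every factor of the identity is a unit, and the only idempotent unit is the
identity. Thus $e_i\sim1_n$ for all $i$, and $0_n=e_1\cdots e_n\sim1_n$. This contradicts
\eqref{eq:eta}.
\end{proof}

For finite $n\geq1$, let $N_n=\{\pi\in\Sym_n:\pi\sim1_n\}$. This is a normal subgroup of
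$\Sym_n$.

\begin{lemma}\label{lem:finite}
Let $n\geq\eta$ be finite. A pair $(\al,\be)$ of rank $n$ from $\M_X$ satisfies $\al\sim\be$
if and only if it belongs to $\nu_{N_n}$. If $n>\eta$, then $N_n$ is trivial.
\end{lemma}

\begin{proof}
Pairs in $\nu_{N_n}$ are related, by \eqref{eq:nu}. Conversely, let $\al\sim\be$. By
Lemma~\ref{lem:drop} both have rank $n$, and for every $\theta\colon n\to X$,
\begin{equation}\label{eq:test}
\rank(\theta\al)=n\iff\rank(\theta\be)=n.
\end{equation}
Let the transversals of $\al$ be $A_i\cup B_i'$ ($i=1,\dots,n$). If $\theta$ is an injection,
then $\theta\al$ has rank $n$ exactly when the image of $\theta$ is a cross-section of
$A_1,\dots,A_n$. The cross-sections determine these sets: they cover $A_1\cup\dots\cup A_n$,
and two distinct points of this union lie in the same $A_i$ exactly when no cross-section
contains both. By \eqref{eq:test}, the $A_i$ are therefore also the upper parts of the
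transversals of $\be$.

Fix $a_i\in A_i$ for each $i$, and let $x,y\in X$ be distinct points outside all the $A_i$.
Let $\theta\colon n\to X$ have non-singleton blocks $\{1,x'\}$, $\{y',a_1'\}$ and
$\{i,a_i'\}$ for $2\leq i\leq n$. Then $\theta\al$ has rank $n$ exactly when $x$ and $y$
share a block of $\al$, and similarly for $\be$. So $\al$ and $\be$ have the same upper
non-transversals.

The dual conclusions hold in the lower row. Hence $\al$ and $\be$ have the same
non-transversals, and the transversals of $\be$ are $A_i\cup B_{i\pi}'$ for some
$\pi\in\Sym_n$. Restricting to one point of each $A_i$ and each $B_i'$ gives $1_n\sim\pi$, so
$(\al,\be)\in\nu_{N_n}$.

For the last assertion, suppose $\pi\in N_n$ moves $i$. Deleting $i$ and $i'$ from $1_n$ and
$\pi$ leaves related diagrams of ranks $n-1$ and $n-2$. By Lemma~\ref{lem:drop}, $n-1<\eta$.
\end{proof}

\subsection{Pairs of infinite rank}

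For $\ka\leq|X|$ and parallel diagrams $\al,\be$, define the \emph{shift} $\sim_\ka$ by
\[
\al\sim_\ka\be\iff\al\oplus1_\ka\sim\be\oplus1_\ka.
\]
By \eqref{eq:interchange} this is a congruence on $\M$, so the preceding lemmas apply to it.
Put
\[
\Psi(\ka)=\eta(\sim_\ka).
\]
Restriction shows that $\sim_\ka$ can only shrink as $\ka$ grows, and $\sim_0$ is $\sim$.
Therefore
\begin{equation}\label{eq:mono}
\Psi\text{ is order-reversing, and }\Psi(\ka)\leq\eta\text{ for all }\ka.
\end{equation}
For the rest of this subsection, $\ka$ is an infinite cardinal with $\eta\leq\ka\leq|X|$.

\begin{lemma}\label{lem:bend}
We have $\Psi(\ka)\in\Lambda$, and for all $\al,\be\colon A\to B$ with $|B|\leq\ka$,
\[
\al\sim_\ka\be\iff d(\al,\be)<\Psi(\ka).
\]
\end{lemma}

\begin{proof}
Up to renaming, $1_B\oplus1_\ka$ is $1_\ka$. So $\sim_\ka$ is preserved by the operation
$\ga\mapsto\ga\oplus1_B$. Let $\al^\flat\colon A\sqcup B\to\emptyset$ have the same blocks as
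$\al$, with the lower points moved to the upper row. Following the strings, we see that
\[
\al^\flat=(\al\oplus1_B)\,c_B\qquad\text{and}\qquad
\al=(1_A\oplus c_B^*)(\al^\flat\oplus1_B).
\]
Put $\ze=\ze_1(\sim_\ka)$. These identities and Lemma~\ref{lem:row} give $\ze\in\Lambda$ and
\[
\al\sim_\ka\be\iff\al^\flat\sim_\ka\be^\flat\iff d(\al,\be)<\ze.
\]
Apply this to $1_\xi$ and $0_\xi$, whose distance is $3\xi$. By \eqref{eq:eta} for
$\sim_\ka$, we find that $\xi<\Psi(\ka)\iff\xi<\ze$ for all $\xi\leq\ka$. Since
$\Psi(\ka)\leq\eta\leq\ka$, it follows that $\Psi(\ka)=\ze$.
\end{proof}

To return from $\sim_\ka$ to $\sim$, we need to know that a related pair of rank $\ka$
supplies its own $\ka$ spare strings.

\begin{lemma}\label{lem:common}
If $\al\sim\be$ and $\rank(\al)=\ka$, then $\al$ and $\be$ have $\ka$ transversals in common.
\end{lemma}

\begin{lemma}\label{lem:infinite}
A pair $(\al,\be)$ of rank $\ka$ from $\M_X$ satisfies $\al\sim\be$ if and only if
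$d(\al,\be)<\Psi(\ka)$.
\end{lemma}

\begin{proof}
Write $\xi=\Psi(\ka)$, so that $\xi\in\Lambda$ and $\xi\leq\ka$. Each of the two conditions
implies that $\al$ and $\be$ have $\ka$ common transversals: the first by
Lemma~\ref{lem:common}, and the second because $\xi\leq\ka$. So we may assume that they do.
Regarding $\tau=\al\cap\be$, $\al_0=\al\sm\be$ and $\be_0=\be\sm\al$ as diagrams on the
points they cover, we have
\[
\al=\al_0\oplus\tau,\qquad\be=\be_0\oplus\tau,\qquad\rank(\tau)=\ka.
\]
By Lemma~\ref{lem:rank}, each of $\tau$ and $1_\ka$ is a two-sided multiple of the other.
Hence \eqref{eq:interchange} gives
\[
\al\sim\be\iff\al_0\sim_\ka\be_0.
\]

Suppose $d(\al,\be)<\xi$. If $\xi=1$, then $\al=\be$, so let $\xi$ be infinite. Together,
$\al_0$ and $\be_0$ have fewer than $\xi$ blocks. So their ranks, and the distances between
their restrictions to either row, are all below $\xi=\eta(\sim_\ka)$. Both assertions of
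Lemma~\ref{lem:low}, applied to $\sim_\ka$, now combine to give $\al_0\sim_\ka\be_0$.

Suppose instead that $d(\al_0,\be_0)=d(\al,\be)\geq\xi$. Lemma~\ref{lem:match} provides
$2\xi\leq\ka$ points on which one of $\al_0,\be_0$ restricts to $0$, and the other to a
diagram with no singletons. These restrictions are at distance at least $\xi$, so they are
not $\sim_\ka$-related, by Lemma~\ref{lem:bend}. Hence $\al_0\not\sim_\ka\be_0$.
\end{proof}

\subsection{Identifying the congruence: types (CT1) and (CT2)}

\begin{prop}\label{prop:stage2}
Every congruence $\si$ on $\M_X$ is universal, or of type \textup{(CT1)} or \textup{(CT2)}.
\end{prop}

\begin{proof}
Extend $\si$ to a congruence $\sim$ on $\M$ by Lemma~\ref{lem:extend}, and take the
parameters defined above. By Lemma~\ref{lem:low} they satisfy \eqref{eq:range}, and in ranks
below $\eta$ the congruence is given by Lemma~\ref{lem:form}(i).

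If $\eta=|X|^+$, then $\ze_1=\ze_2=|X|^+$. All ranks and distances are at most $|X|$, so
$\si$ is universal.

If $\eta$ is finite, then $\Psi(\ka)=1$ for every infinite $\ka$, by \eqref{eq:mono} and
Lemma~\ref{lem:bend}. Lemmas~\ref{lem:finite} and~\ref{lem:infinite} show that in the
remaining ranks $\si$ is given by Lemma~\ref{lem:form}(ii), with $N=N_\eta$. So $\si$ is of
type (CT1).

If $\eta\in[\aleph_0,|X|]$, then by \eqref{eq:mono} and Lemma~\ref{lem:bend}, $\Psi$
restricts to an order-reversing map as in \eqref{eq:Psi}. Lemma~\ref{lem:infinite} shows that
in the remaining ranks $\si$ is given by Lemma~\ref{lem:form}(iii). So $\si$ is of type
(CT2).
\end{proof}

\section{Technical lemmas}\label{sect:tech}

It remains to prove Lemmas~\ref{lem:match} and~\ref{lem:common}. The only fact from
Section~\ref{sect:stage2} used here is~\eqref{eq:eta}.

\subsection{Matchings}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
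Call a family of disjoint two-element sets a \emph{$(p,q)$-matching} if each member lies in a
block of $p$, and their union meets every block of $q$ at most once. Choose a maximal
$(p,q)$-matching and a maximal $(q,p)$-matching, and let $W$ be the set of all points they
use. We show that $d(p,q)\leq6|W|$. As $\xi$ is $1$ or infinite, one of the two matchings
then has at least $\xi$ members.

Form the bipartite graph on $p\sqcup q$ in which a block of $p$ is adjacent to the blocks of
$q$ that it meets. Mark the vertices that meet $W$; there are at most $2|W|$ of them. Every
vertex has at most one unmarked neighbour. Otherwise we could take a point from its
intersection with each of two unmarked neighbours, and add this pair to one of the matchings.
It follows that at most $6|W|$ vertices lie within two steps of a marked vertex.

Let $P$ be any other vertex. Its neighbours are all unmarked, so it has exactly one, say $Q$,
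and $P\subseteq Q$. The neighbours of $Q$ are also all unmarked, so $Q\subseteq P$. Thus $P$
is a block of both $p$ and $q$.
\end{proof}

\subsection{Common transversals}

Again let $\ka$ be infinite, with $\eta\leq\ka\leq|X|$. By \eqref{eq:eta}, $1_J\sim0_J$
implies $|J|<\ka$. We first consider a pair in which one diagram is an identity.

\begin{lemma}\label{lem:identity}
If $|I|=\ka$ and $1_I\sim\ga$, then $\ga$ restricts to $1_F$ on $F\cup F'$ for some
$F\subseteq I$ of size $\ka$.
\end{lemma}

\begin{proof}
Choose a maximal family of disjoint two-element sets $\{u_j,v_j\}\subseteq I$ ($j\in J$),
each contained in a block of $\ga$. The corresponding injections $u,v\colon J\to I$ have
disjoint images and satisfy $u\ga=v\ga$. Therefore
\[
1_J=uu^*\sim u\ga u^*=v\ga u^*\sim vu^*=0_J,
\]
and so $|J|<\ka$. Delete all the $u_j$ and $v_j$ from $I$, in both rows. By maximality, no
block of $\ga$ now has two upper points. After the dual deletion we still have $|I|=\ka$ and
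$1_I\sim\ga$, and no block has two points in the same row. Thus $\ga$ is the diagram of a
partial injection of $I$.

Let $L\subseteq I$ be maximal subject to $L\ga\cap L=\emptyset$. Restriction to $L\cup L'$
gives $1_L\sim0_L$, so $|L|<\ka$. By maximality, every point outside
$L\cup L\ga\cup L\ga^{-1}$ is fixed by $\ga$. These points form the required set $F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:common}]
Let $T_i$ ($i\in I$) be any $\ka$ distinct transversals of $\al$. Choose an upper point $a_i$
and a lower point $b_i'$ in each $T_i$, taking them in different blocks of $\be$ whenever
this is possible. If it is impossible, then all of $T_i$ lies in one block of $\be$.

Restriction to the chosen points turns $\al$ into $1_I$. By Lemma~\ref{lem:identity}, there
are a set $F\subseteq I$ of size $\ka$ and distinct blocks $U_i$ ($i\in F$) of $\be$ with
$a_i,b_i'\in U_i$. By our choice of points, $T_i\subseteq U_i$ for all $i\in F$.

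Repeat this argument with $\al$ and $\be$ exchanged, starting from the transversals $U_i$
($i\in F$). It shows that $\ka$ of the $U_i$ lie in blocks of $\al$. A block of $\al$
containing $U_i$ can only be $T_i$, so $T_i=U_i$ for $\ka$ indices $i$.
\end{proof}

Propositions~\ref{prop:stage1} and~\ref{prop:stage2} are now fully proved, and together they
are Theorem~\ref{thm:main}.

\footnotesize
\begin{thebibliography}{99}

\bibitem{AK} Y.~Andr\'e and B.~Kahn. Nilpotence, radicaux et structures mono\"{\i}dales. With
an appendix by P.~O'Sullivan. \emph{Rend. Sem. Mat. Univ. Padova}, 108:107--291, 2002.

\bibitem{BS} T.~Banica and R.~Speicher. Liberation of orthogonal Lie groups.
\emph{Adv. Math.}, 222:1461--1501, 2009.

\bibitem{Brauer} R.~Brauer. On algebras which are connected with the semisimple continuous
groups. \emph{Ann. of Math. (2)}, 38:857--872, 1937.

\bibitem{CP} A.~H. Clifford and G.~B. Preston. \emph{The algebraic theory of semigroups,
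Vol.~II}. Mathematical Surveys, No.~7. American Mathematical Society, 1967.

\bibitem{Coulembier} K.~Coulembier. Tensor ideals, Deligne categories and invariant theory.
\emph{Selecta Math. (N.S.)}, 24:4659--4710, 2018.

\bibitem{EMRT} J.~East, J.~D. Mitchell, N.~Ru\v{s}kuc and M.~Torpey. Congruence lattices of
finite diagram monoids. \emph{Adv. Math.}, 333:931--1003, 2018.

\bibitem{ER} J.~East and N.~Ru\v{s}kuc. Congruences on infinite partition and partial Brauer
monoids. \emph{Mosc. Math. J.}, 22(2):295--372, 2022. Numbering as in arXiv:1809.07427.

\bibitem{ERcat} J.~East and N.~Ru\v{s}kuc. Congruence lattices of ideals in categories and
(partial) semigroups. \emph{Mem. Amer. Math. Soc.}, 284(1408), 2023.

\bibitem{FL} D.~G. FitzGerald and K.~W. Lau. On the partition monoid and some related
semigroups. \emph{Bull. Aust. Math. Soc.}, 83(2):273--288, 2011.

\bibitem{Jones} V.~F.~R. Jones. The Potts model and the symmetric group. In \emph{Subfactors
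(Kyuzeso, 1993)}, pages 259--267. World Scientific, 1994.

\bibitem{Liber} A.~E. Liber. On symmetric generalized groups (Russian).
\emph{Mat. Sbornik N.S.}, 33(75):531--544, 1953.

\bibitem{Malcev} A.~I. Mal'cev. Symmetric groupoids (Russian).
\emph{Mat. Sbornik N.S.}, 31(73):136--151, 1952.

\bibitem{Martin} P.~Martin. Temperley--Lieb algebras for nonplanar statistical
mechanics---the partition algebra construction. \emph{J. Knot Theory Ramifications},
3(1):51--82, 1994.

\bibitem{Scheiblich} H.~E. Scheiblich. Concerning congruences on symmetric inverse
semigroups. \emph{Czechoslovak Math. J.}, 23(1):1--10, 1973.

\end{thebibliography}

\end{document}
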